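\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textheight=24truecm,textwidth=16truecm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand\Z{\mathbb{Z}}
\newcommand\cu{\underline{C}}
\newcommand\dm{\mathcal{DM}}
\newcommand\dmc{\mathcal{DM}_c}
\newcommand\wc{w_{\mathrm{Chow}}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
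\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\on{\mathcal{ON}}
\newcommand\op{\mathcal{OP}}
\newcommand\tw[1]{\langle #1\rangle}

\begin{document}

\title[A short construction of the Chow weight structure]{On a short construction of the Chow weight structure for integral $cdh$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bondarko and Ivanov on the Chow weight structure for $cdh$-motives with $\Z[\frac1p]$-linear coefficients over an excellent equicharacteristic scheme. The theorem is obtained in full: the classes defined by means of strata form a bounded weight structure, they are the envelopes of explicit motives, and the structure extends to non-constructible motives. The argument does not invoke absolute purity, refinement of stratifications, or the gluing theorem for weight structures.

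The same argument describes the weight structure in terms of arbitrary morphisms of finite type, so the weight-exactness properties of the motivic image functors follow at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we reprove the main result of Bondarko and Ivanov \cite[Theorem 2.1.3]{BI}. Let $S$ be a separated excellent Noetherian scheme of finite dimension over a field of characteristic $p\ge 0$, and let $R$ be a commutative ring, with $p\in R^\times$ if $p>0$. The theorem provides an explicit bounded \emph{Chow weight structure} on the category $\dmc(S)$ of constructible $R$-linear $cdh$-motives over $S$.

Let us recall the background. Over a perfect field the Chow weight structure is due to Bondarko \cite{Bon10,Bon11}. For rational motives over a base it was constructed by H\'ebert \cite{Heb} and by Bondarko \cite{Bon14}. When the motives of regular projective $S$-schemes generate $\dmc(S)$, one only has to check an orthogonality property for them. To do without this generation statement, \cite{BI} follows \cite[\S2.3]{Bon14} and glues the weight structure from strata; the same method is applied to $K$-motives in \cite{BL}.

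Two general tools have appeared since. Bondarko and Sosnilo \cite[Theorem 2.1.1]{BS} gave a criterion for two envelopes, assumed to be orthogonal, to form a weight structure, and applied it to relative motives. Vaish \cite[Theorem 3.7]{Vai} glued weight structures from the points of $S$ and recovered the rational Chow weight structure; to apply his theorem one must control the $!$-restrictions of spread-out motives to all points of an open set. Neither criterion by itself identifies the classes it produces with the stratified classes of \cite{BI}.

We now describe the simplification. The theorem concerns two pairs of classes. The \emph{stratified} pair $(\cN,\cP)$ consists of motives that have non-positive (resp.\ non-negative) weights along the strata of some stratification. The second pair $(\cN',\cP')$ consists of the \emph{envelopes} of suitable twists and shifts of motives $q_!R_P$ (resp.\ $q_*R_P$). In \cite{BI} the envelopes are put inside the stratified classes, orthogonality is proved for the stratified classes, and weight decompositions are found in the envelopes. So one has to compare motives adapted to different stratifications. This requires common refinements over which certain radicial covers stay regular, and absolute purity to compute the restrictions to the new strata.

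We exchange the roles of the two pairs and prove the following.
\begin{enumerate}
\item[(a)] $\cN\subset\cN'$ and $\cP\subset\cP'$. This is immediate from the localization triangles.
\item[(b)] $\cN'\perp\cP'[1]$. This need only be checked on generators.
\item[(c)] Each motive is an extension of an object of $\cP[1]$ by an object of $\cN$. Here we build a single stratification, taking one cone for each stratum.
\end{enumerate}
By (b), the triangle in (c) splits for any object of $\cN'$ or of $\cP'[1]$. Hence the two pairs coincide and form a weight structure, and two stratifications never have to be compared.

The other use of absolute purity in \cite{BI}, as in \cite{Heb}, is in the orthogonality of generators. We avoid it as well. After a base change, the group in question is a Borel--Moore homology group of a scheme $X$ over a regular scheme $Y$. Popescu's theorem lets us descend $X$ \emph{together with} $Y$ to schemes of finite type over the prime field, where purity for smooth morphisms is enough.

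These two changes are the contribution of this paper. The remaining ingredients are known. Popescu's theorem is used in the case $X=Y$ in \cite[Lemma 1.3.1]{BI}. Lemma \ref{lgen} is a version of the spreading-out step of \cite{Bon14,BI}. The cones in (c) come from the gluing construction of \cite[Th\'eor\`eme 1.4.10]{BBD}, which was adapted to weight structures in \cite[\S8.2]{Bon10} and is also combined with Noetherian induction in \cite{Vai}. Our motivic input is a part of the list of results of Cisinski and D\'eglise used in \cite{BI}, and we prove everything that we need about weight structures.

\section{Preliminaries}

Most of this section recalls standard material. The exception is the proof of orthogonality in \S\ref{sort}.

\subsection{Notation and conventions}

\begin{itemize}
\item We fix a prime field $k$ of characteristic $p\ge0$ and a commutative unital ring $R$. If $p>0$, we assume $p\in R^\times$.

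\item A \emph{scheme} is a separated excellent Noetherian $k$-scheme of finite Krull dimension; thus all morphisms are separated. Smooth morphisms are of finite type.

\item A \emph{stratification} $\alpha$ of $S$ is a sequence of pairwise disjoint locally closed subschemes $S_1,\dots,S_n$ covering $S$, such that each $U_\ell=S_1\cup\dots\cup S_\ell$ is open. Equivalently, each $S_\ell$ is open in $\bigcup_{m\ge\ell}S_m$. We write $j_\ell:S_\ell\to S$ and $u_\ell:U_\ell\to S$ for the immersions, and put $U_0=\emptyset$.

\item Let $D,E$ be classes of objects of a triangulated category. We write $D\perp E$ if $\Hom(B,A)=0$ for all $B\in D$ and $A\in E$. The right and left orthogonals of $D$ are denoted by $D^\perp$ and ${}^\perp D$.

\item $D*E$ is the class of objects $M$ that fit into a distinguished triangle $B\to M\to A$ with $B\in D$ and $A\in E$. The operation $*$ is associative by the octahedral axiom. We call $D$ \emph{extension-stable} if $0\in D$ and $D*D\subset D$.

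\item The \emph{envelope} $\Env D$ is the smallest extension-stable class that contains $D$ and is closed under retracts. An exact functor $F$ maps $\Env D$ into $\Env F(D)$, and $D\perp E$ implies $\Env D\perp\Env E$.

\item $\tri D$ is the smallest extension-stable class containing all shifts of $D$, and $\thick D$ is the class of retracts of its objects. These are the triangulated and the thick subcategory generated by $D$.
\end{itemize}

\subsection{On $cdh$-motives: the facts that we use}

We write $\dm(X)$ for the triangulated category $\mathrm{DM}_{cdh}(X,R)$ of \cite[Definition 1.5]{CD15}, and $R_X$ for its unit object. This category has small coproducts. Its subcategory $\dmc(X)$ of compact (that is, constructible) objects is essentially small, contains $R_X$, and is stable under the autoequivalences $M\mapsto M\tw{s}=M(s)[2s]$, $s\in\Z$.

\begin{theorem}[Cisinski--D\'eglise]\label{tcd}\leavevmode
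\begin{enumerate}
\item\label{isix} A morphism $f:X\to Y$ gives exact adjoint functors $f^*\dashv f_*$, and also $f_!\dashv f^!$ if it is of finite type. They are compatible with composition and with twists, and $f^*R_Y=R_X$. We have $f_!\cong f_*$ for $f$ proper, and $f^!\cong f^*\tw{d}$ for $f$ smooth of relative dimension $d$.

\item\label{ibc} Let $f:X\to Y$ be of finite type and $g:Y'\to Y$ arbitrary. Let $f'$ and $g'$ be the projections of $X\times_YY'$ to $Y'$ and to $X$. Then $g^*f_!\cong f'_!g'^*$ and $f^!g_*\cong g'_*f'^!$.

\item\label{iloc} For a closed immersion $i$ with open complement $j$ there are distinguished triangles
\[ j_!j^*M\to M\to i_*i^*M,\qquad i_*i^!M\to M\to j_*j^*M. \]
The counit $v^*v_*\to\id$ is invertible for every immersion $v$, and $\dm(\emptyset)=0$.

\item\label{icons} All the functors $f^*$ preserve constructible objects. So do $f_*$, $f_!$ and $f^!$ for $f$ of finite type.

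\item\label{icont} If a scheme $X$ is the limit of a filtered projective system of schemes $X_\beta$ with affine transition morphisms, then inverse images identify $\dmc(X)$ with the $2$-colimit of the categories $\dmc(X_\beta)$.

\item\label{irad} If $g$ is a finite universal homeomorphism, then $g^*$ is an equivalence.

\item\label{igen} For a perfect field $F$ we have $\dmc(\spe F)=\thick\{h_!R_P\tw{s}\}$, where $s\in\Z$ and $h:P\to\spe F$ is smooth and projective.

\item\label{ivan} If $X$ is smooth over $k$, then $R_X\perp R_X\tw{c}[r]$ for all $c\in\Z$ and $r>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (\ref{isix})--(\ref{iloc}) see \cite[Proposition 4.3, Theorems 5.1 and 5.11]{CD15} together with \cite[Theorem 2.4.50]{CD19}. For (\ref{icons})--(\ref{igen}) see, respectively, \S6.1 and Theorem 6.4, Theorem 5.11, Proposition 7.1, and Proposition 7.2 of \cite{CD15}. Assertion (\ref{ivan}) is the vanishing of the motivic cohomology $H^{n,c}(X,R)$ of a smooth variety for $n>2c$; see \cite[\S8]{CD15} and \cite[Theorem 19.3]{MVW}.
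\end{proof}

We also use two facts of algebraic geometry. By Popescu's theorem \cite[Theorem 1.1]{Spi}, a regular Noetherian algebra over the perfect field $k$ is a filtered colimit of smooth $k$-algebras. Next, a separated scheme of finite presentation over a filtered colimit of rings descends to such a scheme over one of these rings, and the same holds for smooth projective schemes \cite[8.8.2, 8.10.5, 17.7.8]{EGA}.

\begin{lemma}\label{lstr}
Let $S_1,\dots,S_n$ be a stratification of $S$.
\begin{enumerate}
\item Each $M\in\dm(S)$ belongs to $\Env\{j_{\ell!}j_\ell^*M\}_\ell$ and to $\Env\{j_{\ell*}j_\ell^!M\}_\ell$.
\item We have $j_\ell^!j_{\ell*}\cong\id$. Moreover, $j_m^!j_{\ell*}=0$ for $m\ne\ell$, and $j_m^*j_{\ell*}=0$ for $m<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The subscheme $S_\ell$ is closed in $U_\ell$, with complement $U_{\ell-1}$. Apply $u_{\ell!}$ and $u_{\ell*}$, respectively, to the two localization triangles of $u_\ell^*M$. This gives triangles
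\[ (u_{\ell-1})_!u_{\ell-1}^*M\to u_{\ell!}u_\ell^*M\to j_{\ell!}j_\ell^*M,\qquad
j_{\ell*}j_\ell^!M\to u_{\ell*}u_\ell^*M\to (u_{\ell-1})_*u_{\ell-1}^*M, \]
and we conclude by induction on $\ell$.

2. The first two formulas follow from base change, as $S_m\times_SS_\ell$ is $S_\ell$ for $m=\ell$ and is empty otherwise. For $m<\ell$ we get $u_m^*j_{\ell*}=u_m^!j_{\ell*}=0$ in the same way, and $j_m$ factors through $u_m$.
\end{proof}

\subsection{An orthogonality lemma}\label{sort}

\begin{lemma}\label{lort}
Let $x:X\to S$ be of finite type, and let $y:Y\to S$ be a morphism with $Y$ regular. Then $x_!R_X\tw{b}\perp y_*R_Y\tw{c}[r]$ for all $b,c\in\Z$ and $r>0$.
\end{lemma}

\begin{proof}
Twisting, we may take $b=0$. By the adjunction $y^*\dashv y_*$ and base change, we may replace $S$ by $Y$ and $X$ by $X\times_SY$. So for $x:X\to Y$ of finite type we must prove the vanishing of
\[ G(X/Y)=\Hom(x_!R_X,R_Y\tw{c}[r])=\Hom(R_X,x^!R_Y\tw{c}[r]). \]
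We use two observations.
\begin{enumerate}
\item[(i)] If $G(X_\ell/Y)=0$ for all strata $X_\ell$ of a stratification of $X$, then $G(X/Y)=0$. This follows from Lemma \ref{lstr}(1) applied to $R_X$.
\item[(ii)] If $x$ factors through an open $V\subset Y$, then $G(X/Y)=G(X/V)$. Indeed, the $!$-restriction of $R_Y$ to $V$ is $R_V$.
\end{enumerate}

Suppose first that $Y$ is smooth over $k$. Since $k$ is perfect, $X$ has a stratification by smooth connected $k$-schemes. By (i) and (ii) we may thus assume that $X$ and $Y$ are smooth and connected, of dimensions $d$ and $e$. The $!$-pullbacks of $R_{\spe k}$ to $X$ and $Y$ are then $R_X\tw{d}$ and $R_Y\tw{e}$. Hence $x^!R_Y\cong R_X\tw{d-e}$, and $G(X/Y)=0$ by Theorem \ref{tcd}(\ref{ivan}).

In general, cover $Y$ by affine open subschemes $V_1,\dots,V_n$, and stratify $X$ by the preimages of the sets $V_\ell\setminus\bigcup_{m<\ell}V_m$. By (i) and (ii) we may assume that $Y$ is affine. By Popescu's theorem, $Y=\varprojlim Y_\beta$ with $Y_\beta$ smooth and affine over $k$. The morphism $x$ is the base change of a separated morphism of finite type $X_{\beta_0}\to Y_{\beta_0}$; put $X_\beta=X_{\beta_0}\times_{Y_{\beta_0}}Y_\beta$ for $\beta\ge\beta_0$. Theorem \ref{tcd}(\ref{ibc},\ref{icont}) and the first case give
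\[ G(X/Y)=\varinjlim G(X_\beta/Y_\beta)=0.\qedhere \]
\end{proof}

\subsection{Weight structures: three standard facts}

\begin{definition}
A \emph{weight structure} $w$ on a triangulated category $\cu$ is a pair of classes $(\cN,\cP)=(\cu_{w\le0},\cu_{w\ge0})$, both closed under retracts, such that
\[ \cN[-1]\subset\cN,\qquad \cP[1]\subset\cP,\qquad \cN\perp\cP[1],\qquad \cu=\cN*\cP[1]. \]
It is \emph{bounded} if every object lies in $\cN[t]\cap\cP[-t]$ for some $t\ge0$.

An exact functor is \emph{left} (resp.\ \emph{right}) \emph{weight-exact} if it respects the classes $\cu_{w\le0}$ (resp.\ $\cu_{w\ge0}$), and \emph{weight-exact} if it respects both.
\end{definition}

The following statements and their proofs are known: see \cite[\S1.3]{Bon10} for the first, \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon10} and \cite[Lemma 1.1.1, Corollary 2.1.2]{BS} for the second, and \cite{Pau} for the third. We include the proofs for completeness.

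\begin{proposition}\label{pws}
Let $\cu$ be a triangulated category.
\begin{enumerate}
\item\label{isplit} Let $\cN\subset\cN'$ and $\cP\subset\cP'$ be classes of objects, with $\cN$ and $\cP$ closed under retracts. If $\cN'\perp\cP'[1]$ and $\cu=\cN*\cP[1]$, then $\cN=\cN'$ and $\cP=\cP'$.

\item\label{ineg} Let $\cH$ be a class with $\cH\perp\cH[r]$ for all $r>0$. Put $\cN=\Env\bigcup_{i\le0}\cH[i]$ and $\cP=\Env\bigcup_{i\ge0}\cH[i]$. Then each $M\in\thick\cH$ lies in $\cN[t]\cap\cP[-t]$ for all large $t$, and in $\cN*\cP[1]$.

\item\label{ibig} Suppose that $\cu$ has small coproducts and that its subcategory $\cu_c$ of compact objects is essentially small. Then every weight structure $(\cN,\cP)$ on $\cu_c$ is obtained by intersecting a weight structure on $\cu$ with $\cu_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take a triangle $B\to M\to A$ with $B\in\cN$ and $A\in\cP[1]$. If $M\in\cN'$, the second arrow vanishes, so $M$ is a retract of $B$. If $M\in\cP'[1]$, the first arrow vanishes, so $M$ is a retract of $A$.

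2. The increasing union $\bigcup_t(\cN[t]\cap\cP[-t])$ contains all shifts of $\cH$ and is closed under extensions and retracts. This gives the first claim.

Put $\cE=\cN*\cP[1]$. Since $\cN\perp\cP[2]$, the triangles defining $\cP[1]*\cN$ split, so $\cP[1]*\cN\subset\cE$. By associativity $\cE$ is extension-stable; hence it contains $\tri\cH$. If $M\oplus M'=L\in\tri\cH$, the split triangles $L\to M\to M'[1]$ and $L[1]\to M'[1]\to M[2]$ show that $M[2]\in\cE$ implies $M\in\cE$. As $M[2t]\in\cP[1]\subset\cE$ for large $t$, descending induction gives $M\in\cE$.

3. Take the pair $({}^\perp(\cN^\perp),\,\cN^\perp[-1])$, the orthogonals being formed in $\cu$. By assertion 1, its intersection with $\cu_c$ is $(\cN,\cP)$. All the axioms are clear except the last.

Given $M=M_0$, let $M_{n+1}$ be a cone of $\coprod N\to M_n$, where the coproduct runs over all morphisms to $M_n$ from objects $N$ of a skeleton of $\cN$. Let $A$ be the homotopy colimit of the $M_n$, and form a triangle $B\to M\to A$. For $N\in\cN$ compactness gives $\Hom(N,A)=\varinjlim\Hom(N,M_n)=0$, so $A\in\cN^\perp$. For $E\in\cN^\perp$ the tower $\Hom(M_n,E)$ has surjective transition maps, and the tower $\Hom(M_n,E[1])$ has injective ones. By the Milnor exact sequence, $\Hom(A,E)\to\Hom(M,E)$ is surjective and $\Hom(A,E[1])\to\Hom(M,E[1])$ is injective. Thus $B\perp E$.
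\end{proof}

\section{On the Chow weight structure over a base}

In this section we prove the theorem, and then read off the behaviour of weights under the motivic image functors.

\subsection{The construction}

We begin with the definitions of \cite[\S2.1]{BI}. Call a morphism $q:P\to X$ \emph{basic} if it factors as $P\xrightarrow{h}X'\xrightarrow{g}X$, where $h$ is smooth and projective, $X'$ is regular, and $g$ is a finite universal homeomorphism. A basic morphism followed by an immersion will be called \emph{elementary}. Put
\[ \cH(X)=\{q_*R_P\tw{s}:\ q:P\to X\text{ basic},\ s\in\Z\}, \]
\[ \on(X)=\Env\bigcup_{i\le0}\cH(X)[i],\qquad \op(X)=\Env\bigcup_{i\ge0}\cH(X)[i]. \]
A basic morphism is proper and has regular domain. So $\cH(X)\perp\cH(X)[r]$ for $r>0$ by Lemma \ref{lort}, and Proposition \ref{pws}(\ref{ineg}) applies to $\cH(X)$.

For a stratification $\alpha$ of $S$ put
\begin{align*}
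\on(\alpha)&=\{M\in\dmc(S):\ j_\ell^*M\in\on(S_\ell)\text{ for all }\ell\},\\
\op(\alpha)&=\{M\in\dmc(S):\ j_\ell^!M\in\op(S_\ell)\text{ for all }\ell\}.
\end{align*}
For a fixed $\alpha$ these classes are closed under extensions and retracts. Finally, let
\[ \dmc(S)_{\wc\le0}=\bigcup_\alpha\on(\alpha),\qquad \dmc(S)_{\wc\ge0}=\bigcup_\alpha\op(\alpha). \]

\begin{lemma}\label{lgen}
Let $Z$ be a non-empty reduced scheme and $M\in\dmc(Z)$. Then there is a non-empty open $U\subset Z$ with $M|_U\in\thick\cH(U)$.
\end{lemma}

\begin{proof}
For a scheme $T$ put $\cL(T)=\tri\{h_!R_P\tw{s}\}$, where $s\in\Z$ and $h:P\to T$ is smooth and projective. By base change, inverse image functors respect these categories.

We may shrink $Z$, so let $Z=\spe\Lambda$ for a domain $\Lambda$. Let $K$ be its fraction field and $F$ the perfect closure of $K$. Then $\spe F$ is the limit of the schemes $T=\spe\Lambda'$, where $\Lambda'$ runs through the finitely generated $\Lambda$-subalgebras of $F$. Every object of $\cL(\spe F)$ comes from some $\cL(T)$. Indeed, the generators do because smooth projective schemes descend, and the property passes to cones because morphisms descend by Theorem \ref{tcd}(\ref{icont}).

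By Theorem \ref{tcd}(\ref{igen}), the inverse image of $M$ over $F$ is a retract of an object of $\cL(\spe F)$. The retraction descends too. Hence for one of our schemes $g:T\to Z$ the motive $g^*M$ is a retract of an object of $\cL(T)$. This remains true when we shrink $Z$ and replace $T$ by the preimage.

Each of the finitely many generators of $\Lambda'$ has a $p^m$-th power in $K$ for some $m$ (or itself lies in $K$, if $p=0$). Once a common denominator of these elements is inverted, $g$ is a finite universal homeomorphism. As $T$ is integral and excellent, its regular locus is open and non-empty, so a further shrinking of $Z$ makes $T$ regular. Now $g_*\cL(T)\subset\tri\cH(Z)$, and $M\cong g_*g^*M$ by Theorem \ref{tcd}(\ref{irad}).
\end{proof}

\begin{lemma}\label{ldec}
For each $M\in\dmc(S)$ there are a stratification $\alpha$ of $S$ and an integer $t\ge0$ such that
\[ M\in\on(\alpha)*\op(\alpha)[1]\qquad\text{and}\qquad M\in\on(\alpha)[t]\cap\op(\alpha)[-t]. \]
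\end{lemma}

\begin{proof}
We choose the strata one at a time, removing the positive weights along each of them. Put $M_0=M$. Suppose that $S_1,\dots,S_{\ell-1}$, with open union $U_{\ell-1}\ne S$, and $M_{\ell-1}\in\dmc(S)$ have been constructed. Let $i:Z\to S$ be the reduced complement of $U_{\ell-1}$. Apply Lemma \ref{lgen} to the constructible motive $i^*M_{\ell-1}\oplus i^*M\oplus i^!M$. We get a non-empty open $S_\ell\subset Z$ such that
\begin{equation}\label{ethick}
j_\ell^*M_{\ell-1},\ \ j_\ell^*M,\ \ j_\ell^!M\ \in\ \thick\cH(S_\ell).
\end{equation}
By Proposition \ref{pws}(\ref{ineg}) there is a triangle
\[ B_\ell\to j_\ell^*M_{\ell-1}\xrightarrow{a}A_\ell,\qquad B_\ell\in\on(S_\ell),\quad A_\ell\in\op(S_\ell)[1]. \]
Complete the morphism adjoint to $a$ to a triangle
\begin{equation}\label{estep}
M_\ell\to M_{\ell-1}\to j_{\ell*}A_\ell.
\end{equation}
The motive $M_\ell$ is constructible by Theorem \ref{tcd}(\ref{icons}). Since the counit $j_\ell^*j_{\ell*}\to\id$ is invertible, $j_\ell^*$ turns the second arrow of \eqref{estep} into $a$. Therefore $j_\ell^*M_\ell\cong B_\ell$.

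The open sets $U_\ell$ increase strictly and $S$ is Noetherian, so $U_n=S$ for some $n$. Let $\alpha=(S_1,\dots,S_n)$. The triangles \eqref{estep} give
\[ M\in\{M_n\}*\{j_{n*}A_n\}*\dots*\{j_{1*}A_1\}. \]
We now use Lemma \ref{lstr}(2). As $j_m^*j_{\ell*}=0$ for $m<\ell$, later steps do not change the restriction to earlier strata. So $j_m^*M_n\cong j_m^*M_m\cong B_m$ for all $m$, and $M_n\in\on(\alpha)$. Next, $j_m^!j_{\ell*}A_\ell$ is $A_\ell$ for $m=\ell$ and is zero otherwise. So each $j_{\ell*}A_\ell$ lies in the extension-stable class $\op(\alpha)[1]$. This proves the first claim.

The second claim follows by applying Proposition \ref{pws}(\ref{ineg}) to the finitely many motives $j_\ell^*M$ and $j_\ell^!M$ in \eqref{ethick}.
\end{proof}

\begin{theorem}\label{tmain}
Let $S$ be a scheme.
\begin{enumerate}
\item The classes $\dmc(S)_{\wc\le0}$ and $\dmc(S)_{\wc\ge0}$ form a bounded weight structure $\wc$ on $\dmc(S)$.

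\item We have
\begin{align*}
\dmc(S)_{\wc\le0}&=\Env\{q_!R_P\tw{s}[-i]\},\\
\dmc(S)_{\wc\ge0}&=\Env\{q_*R_P\tw{s}[i]\},
\end{align*}
where $s\in\Z$, $i\ge0$, and $q:P\to S$ runs through the elementary morphisms. The first equality also holds with $q$ running through all morphisms of finite type, and the second with $q$ running through all morphisms of finite type with regular domain.

\item $\wc$ extends to a weight structure on $\dm(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1--2. Write $\cN=\bigcup_\alpha\on(\alpha)$ and $\cP=\bigcup_\alpha\op(\alpha)$. These classes are closed under retracts and satisfy $\cN[-1]\subset\cN$ and $\cP[1]\subset\cP$, because this is so for each $\alpha$. Let $\cN^{el},\cP^{el}$ be the envelopes of assertion 2 formed with elementary morphisms, and $\cN',\cP'$ those formed with the two larger families of morphisms.

For an immersion $j:V\to S$ the definitions give $j_!\on(V)\subset\cN^{el}$ and $j_*\op(V)\subset\cP^{el}$; for the first inclusion recall that $q_*\cong q_!$ for basic $q$. Hence Lemma \ref{lstr}(1) yields
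\[ \cN\subset\cN^{el}\subset\cN',\qquad \cP\subset\cP^{el}\subset\cP'. \]
We have $\cN'\perp\cP'[1]$ by Lemma \ref{lort}, and $\dmc(S)=\cN*\cP[1]$ by Lemma \ref{ldec}. Thus $(\cN,\cP)$ is a weight structure, and all the inclusions are equalities by Proposition \ref{pws}(\ref{isplit}). Boundedness is the second claim of Lemma \ref{ldec}.

3. Apply Proposition \ref{pws}(\ref{ibig}).
\end{proof}

\begin{rema}
1. Theorem \ref{tmain} is \cite[Theorem 2.1.3]{BI} together with \cite[Theorem 2.2.1(2d)]{BI}, which is the last sentence of assertion 2.

2. We did not have to check that the unions $\bigcup_\alpha\on(\alpha)$ and $\bigcup_\alpha\op(\alpha)$ are closed under extensions, or even under direct sums: this comes out of assertion 2. That is why the purity computation of \cite[Remark 2.1.1]{BI} and the refinements of \cite[Lemma 2.1.2(3)]{BI} have no counterpart here.

3. The results quoted in Theorem \ref{tcd} are deep, and we do not simplify them. In particular, although our argument never invokes absolute purity, we make no such claim about the proofs in \cite{CD15}. All of these results, and Popescu's theorem, are also inputs of the proof in \cite{BI}; the constructibility of $q_*R_P$ is needed even to state assertion 2.
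\end{rema}

\subsection{Weight-exactness of the motivic image functors}

The following properties are among those in \cite[Theorem 2.2.1]{BI}. Since Theorem \ref{tmain}(2) already allows arbitrary morphisms of finite type, no reduction to the quasi-projective case is needed.

\begin{proposition}\leavevmode
\begin{enumerate}
\item The twists $\tw{s}$ are weight-exact, and $f^*$ is left weight-exact for every morphism $f$. If $f$ is of finite type, then $f_!$ is left weight-exact, while $f_*$ and $f^!$ are right weight-exact.
\item Fix any stratification of $S$. A motive $M\in\dmc(S)$ has weights $\le0$ (resp.\ $\ge0$) if and only if all the $j_\ell^*M$ (resp.\ all the $j_\ell^!M$) do.
\item If $f$ is smooth or is a finite universal homeomorphism, then $f^*$ and $f^!$ are weight-exact.
\item $R_S$ has weights $\le0$. If $S_{red}$ is regular, it also has weights $\ge0$.
\end{enumerate}
\end{proposition}

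\begin{proof}
1. Use the larger families of generators in Theorem \ref{tmain}(2). Twists preserve both families, $f_!$ and (by base change) $f^*$ preserve the first, and $f_*$ preserves the second. By Proposition \ref{pws}(\ref{isplit}), any weight structure satisfies $\cP[1]=\cN^\perp$. So the claim for $f^!$ follows from that for $f_!$ by adjunction.

2. Combine assertion 1 with Lemma \ref{lstr}(1).

3. For smooth $f$, assertion 2 lets us assume that the relative dimension $d$ is constant, and then $f^!\cong f^*\tw{d}$. For a finite universal homeomorphism $f^!\cong f^*$, since both are adjoint to the equivalence $f_!\cong f_*$. In either case we apply assertion 1.

4. Apply Theorem \ref{tmain}(2) to $\id_S$ and to $v:S_{red}\to S$, noting that $R_S\cong v_*R_{S_{red}}$ by localization.
\end{proof}

\end{document}
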